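\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\C}{\mathbb{C}}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ul}{\mathfrak{u}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp vanishing bounds for the cohomology of finite groups of Lie type}
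\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group split over $\mathbb{F}_p$, where $p$ exceeds the Coxeter number, and let $q=p^r$. Bendel, Nakano and Pillen found the least positive degree in which $G(\Fq)$ has mod $p$ cohomology for many $G$. They left open types $G_2$ and $F_4$, type $B_n$ for $r>1$, and two primes in type $E_6$. We settle all of these cases. In particular, the degree is $r(2p-3)$ for every adjoint group. The main step is to control the cancellation between the factors of their filtration by means of tilting modules.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $k$ be an algebraically closed field of characteristic $p$, let $G$ be a simple algebraic group split over $\mathbb{F}_p$ with Coxeter number $h$, and let $q=p^r$. Write $D(G,q)$ for the least $i>0$ with $\opH^i(G(\Fq),k)\neq0$. Determining this number is Problem (1.1.2) of \cite{BNP2}.

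Lower bounds go back to Quillen \cite{Q}, Friedlander \cite{F}, Hiller \cite{H}, and Friedlander and Parshall \cite{FP}. For $p>h$, Bendel, Nakano and Pillen \cite{BNP1} showed that $D\geq r(p-2)$ and obtained exact values in types $A$ and $C$. In \cite{BNP2} they treated the simply laced adjoint groups, types $D_n$, $E_7$, $E_8$, most primes in type $E_6$, and the spin groups of type $B_n$ for $r=1$. Sprehn \cite{Spr} later proved that
\begin{equation}\label{sprehn}
\opH^{r(2p-3)}(G(\Fq),k)\neq0\qquad\text{whenever }p\geq h.
\end{equation}
See \cite[Section 6]{Ben} for a survey. To our knowledge the other cases have remained open. For $r=1$ the known lower bounds are $2p-8$ in type $G_2$ and $2p-9$ in type $F_4$. In type $E_6$ they are $27r$ for $p=17$ and $r$ even, and $32r$ for $p=19$ and $r>1$. We close these gaps.

\begin{theorem}\label{main}
Let $p>h$ and $r\geq1$.
\begin{itemize}
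\item[(a)] If $G$ is adjoint, of any type, then $D(G,q)=r(2p-3)$. In particular this holds for $G_2(q)$ and $F_4(q)$.
\item[(b)] If $G$ is simply connected of type $B_n$, $n\geq3$, then $D(G,q)=rd$, where
$$
d=\begin{cases}2p-8&\text{if }n=3,4,\\ 15&\text{if }n=5\text{ and }p=11,\\ 21&\text{if }n=5,6\text{ and }p=13,\\ 2p-3&\text{otherwise.}\end{cases}
$$
In the first three cases $\opH^{rd}(G(\Fq),k)\cong k$.
\item[(c)] If $G$ is simply connected of type $E_6$ and $p\geq17$, then $D(G,q)=r(2p-3)$.
\end{itemize}
\end{theorem}

Part (a) is new in types $B$, $C$, $F_4$ and $G_2$, and part (b) is new for $r>1$. With \cite{BNP1,BNP2}, the theorem gives $D(G,q)$ for all $p>h$, all $r$, and all simply connected groups outside type $A$. We do not compute the dimension of the cohomology in degree $r(2p-3)$, and we add nothing for $SL_n$.

As in \cite{BNP1,BNP2}, we filter the module induced from the finite group. In types $G_2$ and $F_4$ some factors have cohomology below degree $2p-3$, and it was left undecided in \cite{BNP2} whether it survives. We show that it all cancels. The factors with highest weights $p\mu+w\cdot0$, for fixed $\mu$, give a complex resembling the Bernstein--Gelfand--Gelfand resolution. This complex is exact on most tilting modules, and a Koszul resolution reduces the problem to tilting modules. For $r>1$, a K\"unneth formula refines the chains of weights used in \cite[Proposition 4.3.1]{BNP1}.

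Two of the tools are familiar elsewhere. The vanishing of cohomology on wall-crossed tilting modules is a basic feature of the theory in \cite{Bez}, and Koszul resolutions on the cotangent bundle of the flag variety are used in \cite{Bro,KLT}.

\subsection{\bf Notation.} From now on $G$ is simply connected, $G_{\rm ad}$ is its adjoint quotient, and $p>h$. Our conventions are those of \cite{Jan}, with Bourbaki's numbering and coordinates. Thus $F$ is the Frobenius map, $B$ is the negative Borel subgroup, and $\ul\subset\g$ is its nilradical. The root system is $\Phi$, the root lattice is $Q$, and $\ta$ and $\al_0$ are the highest root and the highest short root. The induced, Weyl, simple and indecomposable tilting modules are $H^0(\la)$, $V(\la)$, $L(\la)$ and $T(\la)$.

Put $S^m=S^m(\g^*)$. This module has a good filtration \cite[4.4]{AJ}, and tensor products preserve good filtrations. If $N$ has a good filtration, set $[N:\la]=\dim\Hom_G(V(\la),N)$. This number depends only on the character of $N$, so it may be computed over $\C$.

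If $\Phi$ is not simply laced, put $Y=V(\al_0)$ and
$$c=\operatorname{ht}\ta-\operatorname{ht}\al_0=n-1,\ 1,\ 3,\ 2\quad\text{in types }B_n,\ C_n,\ F_4,\ G_2.$$
Here $Y$ and $\g\cong\g^*$ are simple Weyl modules. For $m<p$ the module $S^m$ is a summand of $\g^{\otimes m}$, so $Y\otimes S^m$ and $\g\otimes S^m$ are tilting.

\section{General Strategy and Techniques}

\subsection{\bf Layers.}\label{layers} Let $\Lambda$ be the set of dominant weights of the form $p\mu+w\cdot0$. Such a weight determines $\mu$ and $w$. The weight $\mu$ is dominant, and $w$ ranges over the set $W^\mu$ of shortest representatives of the cosets $W_\mu w$, where $W_\mu$ is the stabilizer of $\mu$. Recall that $-w\cdot0$ is the sum of the $\ell(w)$ \emph{inversions} of $w$, the positive roots $\beta$ with $\pr{w\rho}{\beta^\vee}<0$. The longest element $w_\mu$ of $W^\mu$ has as inversions all positive roots not orthogonal to $\mu$. Put
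$$y_\mu=p\mu+w_\mu\cdot0.$$
For any other $w\in W^\mu$ we have $p\mu+w\cdot0>y_\mu$, and there is a simple reflection $s$ with $ws\in W^\mu$ and $\ell(ws)>\ell(w)$.

Set $M_m(\mu)=\ind_B^G(S^m(\ul^*)\otimes\mu)$ and $M(\mu)=\bigoplus_mM_m(\mu)$. We use the following results of \cite{AJ,KLT}. For dominant $\mu$, the module $M_m(\mu)$ has a good filtration and the corresponding higher derived functors of induction vanish. The $G_1$-cohomology of $H^0(\la)$ is zero for $\la\notin\Lambda$, while
\begin{equation}\label{ajklt}
\opH^\bullet(G_1,H^0(p\mu+w\cdot0))^{(-1)}\cong M(\mu),\qquad\text{with $M_m(\mu)$ in degree $2m+\ell(w)$}.
\end{equation}
This isomorphism comes from restriction to $B_1$. It is linear over $\opH^\bullet(G_1,k)^{(-1)}=k[\mathcal N]$, the coordinate ring of the nilpotent cone.

Enumerate the dominant weights compatibly with the dominance order. Order the pairs $(\mu,\ell)$ first by $\mu$ and then by \emph{decreasing} $\ell$, and attach $(\mu,\ell(w))$ to $p\mu+w\cdot0$. This order is compatible with strong linkage. Indeed, if the affine reflection $s_{\beta,jp}$ lowers $p\mu+w\cdot0$, then $\pr{\mu}{\beta^\vee}\geq j$, and the image is $p\mu'+s_\beta w\cdot0$ with $\mu'=\mu-(\pr{\mu}{\beta^\vee}-j)\beta\leq\mu$. If $\mu'=\mu$, then $\ell(s_\beta w)>\ell(w)$.

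Let $N$ have a good filtration, and discard its blocks outside $\Lambda$. By \cite[II.6.13, II.6.20]{Jan}, the largest submodules with composition factors in the initial segments of our order form a filtration with factors
$$N_{\mu,\ell}=\bigoplus_{w\in W^\mu,\ \ell(w)=\ell}H^0(p\mu+w\cdot0)\otimes\Hom_G(V(p\mu+w\cdot0),N).$$
The subquotient $N_\mu$ formed by the $N_{\mu,\ell}$ with $\mu$ fixed is the \emph{$\mu$-layer} of $N$.

\subsection{\bf The complexes $C_\mu$.} Apply this to the $G\times G$-module $\cO=k[G]$, using the first factor. By \cite[II.4.20]{Jan},
$$\cO_{\mu,\ell}=\bigoplus_{w\in W^\mu,\ \ell(w)=\ell}H^0(p\mu+w\cdot0)\boxtimes V(p\mu+w\cdot0)^*.$$
Let $K_\ell(\mu)$ be the direct sum of the Weyl modules that appear here. By (\ref{ajklt}), the connecting homomorphism in $G_1$-cohomology from $\cO_{\mu,\ell}$ to $\cO_{\mu,\ell+1}$ is a map
$$M(\mu)\boxtimes K_\ell(\mu)^*\longrightarrow M(\mu)\boxtimes K_{\ell+1}(\mu)^*.$$
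It preserves $m$ and commutes with $G\times G$ and $k[\mathcal N]$.

Any graded endomorphism of $M(\mu)$ commuting with $G$ and $k[\mathcal N]$ is a scalar. To see this, subtract the scalar by which it acts on $M_0(\mu)=H^0(\mu)$. The difference has a nonzero kernel. It is therefore zero, because $M(\mu)$ is the module of sections of a line bundle on the Springer resolution and so is torsion free of rank one.

Hence the connecting map is $1\otimes\partial^*$ for a $G$-map $\partial\colon K_{\ell+1}(\mu)\to K_\ell(\mu)$, and $\partial^2=0$. For $N$ with a good filtration define the complex
$$C_\mu(N)=\Hom_G(K_\bullet(\mu),N).$$
It computes $R\Hom_G(K_\bullet(\mu),N)$. The isomorphism $N\cong(\cO\otimes N)^{1\times G}$ respects the filtrations. By naturality,
\begin{equation}\label{conn}
\opH^\bullet(G_1,N_{\mu,\ell})^{(-1)}\cong M(\mu)\otimes C^\ell_\mu(N),
\end{equation}
and the connecting maps are induced by the differential of $C_\mu(N)$.

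For dominant $\de,\de'$ define, with $\min\emptyset=\infty$,
\begin{align*}
e_0(\de,\de')&=\min\{2m+\ell: C^\ell_\de(M_m(\de'))\neq0\},\\
e(\de,\de')&=\min\{2m+\ell:\opH^\ell(C_\de(M_m(\de')))\neq0\},\\
f(\de,\de')&=\min\{2m+\ell:\opH^\ell(C_\de(H^0(\de')\otimes S^m))\neq0\}.
\end{align*}
Clearly $e\geq e_0$. The estimates of \cite{BNP2} concern $e_0$.

\subsection{\bf A vanishing criterion.} Let $(g_j)\in G^r$, with $j\in\mathbb Z/r$, act on the $j$th factor of $\cO^{\otimes r}$ through $(g_j,F(g_{j-1}))$.

\begin{proposition}\label{cyclic}
We have $\opH^\bullet(G(\Fq),k)\cong\opH^\bullet(G^r,\cO^{\otimes r})$. For dominant weights $\mu_j$:
\begin{itemize}
\item[(a)] the cohomology of $\bigotimes_j\cO_{\mu_j,\ell_j}$ is $\bigotimes_jC^{\ell_{j+1}}_{\mu_{j+1}}(M(\mu_j))$, graded by $\sum_j(2m_j+\ell_j)$;
\item[(b)] the cohomology of $\bigotimes_j\cO_{\mu_j}$ vanishes in degrees below $\sum_je(\mu_{j+1},\mu_j)$.
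\end{itemize}
The summand on which all $\mu_j\in Q$ computes $\opH^\bullet(G_{\rm ad}(\Fq),k)$.
\end{proposition}

\begin{proof}
The group $G(\Fq)$ is the fixed point group of $(g_j)\mapsto(F(g_{j-1}))$ on $G^r$. Lang's theorem identifies $\ind_{G(\Fq)}^{G^r}k$ with $\cO^{\otimes r}$. This induction functor is exact, which gives the first claim. The same argument applies to $G_{\rm ad}$. Since the centre of $G$ has order prime to $p$, it gives the last claim.

The Frobenius kernel of $G^r$ acts on each copy of $\cO$ through the first factor only. By (\ref{ajklt}) and the K\"unneth formula, its cohomology on $\bigotimes_j\cO_{\mu_j,\ell_j}$ is the Frobenius twist of
$$\boxtimes_j\big(M(\mu_j)\otimes K_{\ell_{j+1}}(\mu_{j+1})^*\big).$$
This has a good filtration. The Lyndon--Hochschild--Serre spectral sequence therefore collapses to the invariants, proving (a).

Now filter $\bigotimes_j\cO_{\mu_j}$ by $\sum_j\ell_j$. The first differential of the resulting spectral sequence obeys the Leibniz rule. So the first page is the tensor product of the complexes $C_{\mu_{j+1}}(M(\mu_j))$, and (b) follows from the second page.
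\end{proof}

Blocks outside $\Lambda$ have no $G_1$-cohomology and can be ignored. Also $C_0(M(\mu))=M(\mu)^G$ is zero for $\mu\neq0$, and is $k$ in degree $0$ for $\mu=0$. Thus only sequences of nonzero weights contribute in positive degrees. They must satisfy $p\mu_{j+1}-\mu_j\in Q$, so either all $\mu_j$ lie in $Q$ or none does.

A real function $\phi$ on the nonzero dominant weights in $Q$ will be called a \emph{potential} if
\begin{equation}\label{pot}
e(\de,\de')\geq2p-3+\phi(\de)-\phi(\de')\qquad\text{for all }\de,\de'.
\end{equation}
Summing around a cycle and using (\ref{sprehn}), we obtain the following.

\begin{corollary}\label{crit}
If a potential exists, then the sequences in $Q$ contribute nothing in degrees $0<i<r(2p-3)$, and $D(G_{\rm ad},q)=r(2p-3)$.
\end{corollary}

\subsection{\bf Tilting modules.}

\begin{proposition}\label{tilt}
Let $0\neq\de\in Q$ be dominant and let $N$ be a tilting module.
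\begin{itemize}
\item[(a)] If $\opH^\ell(C_\de(N))\neq0$, then $N$ has a summand $T(y_\mu)$ with $0\neq\mu\in Q$ and $[T(y_\mu):p\de+w\cdot0]\neq0$ for some $w$ of length $\ell$. In particular $p\de+w\cdot0\leq y_\mu$, and $w=w_\de$ if $\mu=\de$.
\item[(b)] If $N$ has no summand $T(y_\mu)$ with $\mu\in Q\setminus\{0,\de\}$, then the multiplicity of $T(y_\de)$ in $N$ is
$$\sum_{w\in W^\de}(-1)^{\ell(w_\de)-\ell(w)}[N:p\de+w\cdot0].$$
\end{itemize}
\end{proposition}

\begin{proof}
The space $\Hom_G(V(\de),M_m(\de))$ is $k$ for $m=0$ and is zero otherwise. By (\ref{conn}), the group $\Ext^i_G(V(\de)^{(1)},N_{\de,\ell})$ is $C^\ell_\de(N)$ for $i=\ell$ and is zero otherwise. Hence
$$\opH^\ell(C_\de(N))\cong\Ext^\ell_G(V(\de)^{(1)},N_\de).$$

For a simple reflection $s\in W$, let $\Theta_s$ be the wall-crossing functor on the principal block. It is exact and self-adjoint, and by \cite[II.7.11--7.15]{Jan} it has two further properties. First, it kills $L(p\kappa)$ for all dominant $\kappa\in Q$, and so kills $V(\de)^{(1)}$. Second, $\Theta_sH^0(p\mu+w\cdot0)$ is zero or has a good filtration with highest weights $p\mu+w\cdot0$ and $p\mu+ws\cdot0$. Thus $\Theta_s$ commutes with passage to the $\de$-layer. For $N'$ with a good filtration we get
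$$\opH^\ell(C_\de(\Theta_sN'))\cong\Ext^\ell_G(\Theta_sV(\de)^{(1)},N'_\de)=0.$$

Let $\mu\in Q$ and $w\in W^\mu\setminus\{w_\mu\}$, and choose $s$ as in Section~\ref{layers}. Then $T(p\mu+w\cdot0)$ is a summand of $\Theta_sT(p\mu+ws\cdot0)$ \cite[II.E.11]{Jan}, so $C_\de$ is exact on it. Summands outside the principal block give the zero complex, as does $T(0)$. This proves (a). Finally $C_\de(T(y_\de))$ is one-dimensional and lies in degree $\ell(w_\de)$. Taking Euler characteristics gives (b).
\end{proof}

\subsection{\bf Reducing to symmetric powers.} The Koszul resolution of $S^m(\ul^*)\otimes\de'$ has terms
$$\textstyle\bigwedge^i(\g/\ul)^*\otimes\de'\otimes S^{m-i}.$$
Put $A^{i,j}=R^j\ind_B^G(\bigwedge^i(\g/\ul)^*\otimes\de')$. In the derived category, $M_m(\de')$ is an iterated extension of the objects $A^{i,j}\otimes S^{m-i}[i-j]$.

If $\xi$ is a weight of $\bigwedge^i(\g/\ul)^*\otimes\de'$, then $\xi+\rho$ is a weight of $V(\de')\otimes V(\rho)$. By \cite[II.6.13]{Jan}, every composition factor $L(\kappa)$ of $A^{i,j}$ therefore has $\kappa\leq\de'$. Comparing characters gives
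\begin{equation}\label{char}
[M_m(\de'):\la]\neq0\ \Longrightarrow\ [H^0(\kappa)\otimes S^{m'}:\la]\neq0\ \text{ for some }\kappa\leq\de',\ m'\leq m.
\end{equation}

Suppose $\Phi$ is not simply laced. The basic invariants of $\g$ then have even degrees. The generalized exponents of $Y$ are $n$ for $B_n$; $2,4,\dots,2n-2$ for $C_n$; $4,8$ for $F_4$; and $3$ for $G_2$ \cite{Kos}, \cite[Theorem 4.5]{Ion}. Consequently
\begin{equation}\label{exp}
(Y\otimes S^m)^G\neq0\ \Longrightarrow\ m\geq c+1\ \text{ and }\ m\equiv c+1\pmod2.
\end{equation}
In type $G_2$ the exponents are $1,5$, so $(\g\otimes S^m)^G\neq0$ forces $m$ to be odd.

The weight $y_{\al_0}=(p-h+1)\al_0$ is the reflection of $0$ in the upper wall of the fundamental alcove. So $T(y_{\al_0})$ is a wall-crossing of $k$ and has nonzero invariants \cite[II.7.19]{Jan}. The restrictions on $m$ just stated thus apply whenever $T(y_{\al_0})$ is a summand.

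\begin{lemma}\label{koszul}
Suppose $\Phi$ is not simply laced. Then
$$e(\de,\al_0)\geq\min\{f(\de,\al_0),\ f(\de,0)+2c+1\}.$$
In type $G_2$ we also have $e(\de,\ta)\geq\min\{f(\de,\ta),f(\de,\al_0),f(\de,0)\}$.
\end{lemma}

\begin{proof}
For the weights $\de'$ in question, all $V(\kappa)$ with $\kappa\leq\de'$ are simple. Hence $A^{i,j}$ is a direct sum of such modules. If $\opH^\ell(C_\de(M_m(\de')))\neq0$, then $\opH^{\ell+i-j}(C_\de(A^{i,j}\otimes S^{m-i}))\neq0$ for some $i,j$. So
$$2m+\ell\geq f(\de,\kappa)+i+j$$
for some summand $V(\kappa)$ of $A^{i,j}$. It remains to show that, for $\de'=\al_0$, a trivial summand requires $i+j\geq2c+1$.

Choose such a pair with $i+j$ minimal, and take $m=i$. The $B$-cohomology of the Koszul resolution gives a spectral sequence
$$E_1^{-a,b}=(A^{a,b}\otimes S^{m-a})^G\ \Longrightarrow\ \opH^{b-a}(G,M_m(\al_0))=0.$$
No differential enters $E_1^{-i,j}\neq0$, so one must leave it. Thus $(A^{i-t,j-t+1}\otimes S^t)^G\neq0$ for some $t\geq1$. By minimality $A^{i-t,j-t+1}$ is a sum of copies of $Y$, and (\ref{exp}) gives $t\geq c+1$. Both indices are nonnegative, so $i+j\geq2t-1\geq2c+1$.
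\end{proof}

\subsection{\bf Degree bounds.} Call a coweight $\eta$ \emph{admissible} if it takes only the values $0,1,2$ on positive roots. Let $t_\eta$ be the number of roots on which it equals $2$. Then
\begin{equation}\label{inv}
\pr{w\cdot0}{\eta}\geq-\ell(w)-t_\eta.
\end{equation}
If $[M_m(\de'):\la]\neq0$, then $\la-\de'$ is a sum of $m$ positive roots. If $[S^m:\la]\neq0$, then $\pr{\la}{\eta}\leq2m$. As in \cite[Proposition 3.4.1]{BNP1}, it follows that
\begin{equation}\label{basic}
e_0(\de,\de')\geq p\pr{\de}{\eta}-\pr{\de'}{\eta}-t_\eta,\qquad f(\de,0)\geq p\pr{\de}{\eta}-t_\eta.
\end{equation}
The coroot $\ta^\vee$ is admissible with $t_{\ta^\vee}=1$. If $\Phi$ is simply laced, then $\pr{\de}{\ta^\vee}\geq2$ for nonzero dominant $\de\in Q$. So $\pr{\cdot}{\ta^\vee}$ is a potential, and we recover \cite[Corollary 3.3.1]{BNP2}.

The next two lemmas give finer information. Both are proved over $\C$, identifying $\g$ with $\g^*$ and writing $X_\beta$ for root vectors.

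\begin{lemma}\label{long}
Let $\gamma\neq\ta$ be a long root. No highest weight vector of $S^m(\g)$ is divisible by $X_\gamma$. If $[H^0(\kappa)\otimes S^m:\la]$ or $[M_m(\kappa):\la]$ is nonzero, then $\pr{\la}{\gamma^\vee}\leq m+\pr{\kappa}{\ta^\vee}$.
\end{lemma}

\begin{proof}
Every irreducible factor of a polynomial fixed by a connected unipotent group is fixed, and $X_\gamma$ is not a highest weight vector. This proves the first claim. All roots other than $\gamma$ pair to at most $1$ with $\gamma^\vee$, so each highest weight $\xi$ of $S^m$ has $\pr{\xi}{\gamma^\vee}\leq m$. A highest weight of $H^0(\kappa)\otimes S^m$ is the sum of such a $\xi$ and a weight of $H^0(\kappa)$. The case of $M_m(\kappa)$ follows from (\ref{char}).
\end{proof}

Let $\theta\in\{\ta,\al_0\}$ with $\theta^\vee$ admissible. Write $\g_i$ and $Y_i$ for the eigenspaces of $\theta^\vee$, and $\rr$ for the centralizer of $X_\theta$ in $\g_0$. The Slodowy slice is $\Sigma=X_{-\theta}+\rr+\g_1+\g_2$. Give $\C[\Sigma]$ its Kazhdan grading, in which the coordinates on $\rr,\g_1,\g_2$ have degrees $2,3,4$. Let $V_0(\la)$ be the top eigenspace of $V(\la)$, a simple $\g_0$-module.

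\begin{lemma}\label{slice}
Put $u=2m-\pr{\la}{\theta^\vee}$. Restriction to $\Sigma$ is an injection
$$\Hom_G(V(\la),Y\otimes S^m)\hookrightarrow\Hom_\rr\Big(V_0(\la),\ \bigoplus_iY_i\otimes\C[\Sigma]_{u+i}\Big).$$
\end{lemma}

\begin{proof}
Let $P$ be the parabolic subgroup with Lie algebra $\g_{\geq0}$. A homomorphism is determined by its restriction to $V_0(\la)$. That restriction is a $P$-equivariant polynomial map $\psi\colon\g\to\Hom(V_0(\la),Y)$ of degree $m$. Since $\g_i=0$ for $i<-2$, we have $[\g_{\geq0},X_{-\theta}]=[\g,X_{-\theta}]$, which is complementary to $\rr+\g_1+\g_2$. So $P\Sigma$ is dense and $\psi|_\Sigma$ determines $\psi$. The degrees follow from the identity $\psi(z^2\theta^\vee(z)x)=z^u\theta^\vee(z)\psi(x)$.
\end{proof}

For $\theta=\ta$ the module on the right is zero when $u<-1$. For $u=0,1,2$ it is, respectively,
\begin{equation}\label{low}
Y_0,\qquad Y_{-1}\oplus(Y_1\otimes\rr^*),\qquad(Y_0\otimes\rr^*)\oplus(Y_1\otimes\g_1^*).
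\end{equation}

\section{Vanishing Ranges in the Doubly Laced Case}

In this section $\Phi$ has type $B_n$ ($n\geq3$), $C_n$ ($n\geq2$) or $F_4$. The coroot $\al_0^\vee$ is then admissible, with $t_{\al_0^\vee}=2c+1$.

\subsection{\bf Three estimates.} The following proposition is proved for each type in Sections~\ref{Best}, \ref{Cest} and~\ref{Fest}.

\begin{proposition}\label{three}\mbox{}
\begin{itemize}
\item[(a)] If $m<p$, $0\neq\mu\in Q$, and $T(y_\mu)$ is a summand of $Y\otimes S^m$, then $2m\geq\pr{y_\mu}{\al_0^\vee}+2c-2$.
\item[(b)] If $m\geq p$ and $[Y\otimes S^m:p\ta+w\cdot0]\neq0$, then $2m+\ell(w)\geq2p-3+2c$.
\item[(c)] There is a finite set $\mathcal E\ni\al_0^\vee$ of admissible coweights with the following property. The function $\|\de\|=\max_{\eta\in\mathcal E}\pr{\de}{\eta}$ equals $2$ at $\al_0$ and $\ta$. For every other nonzero dominant $\de\in Q$, some $\eta$ attaining the maximum satisfies
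$$(p-1)\|\de\|-t_\eta\geq2p-3+2c.$$
\end{itemize}
\end{proposition}

In (a) we have $p\pr{\mu}{\al_0^\vee}-2(h-1)\leq\pr{y_\mu}{\al_0^\vee}\leq2m+2\leq2p$. So it is enough to consider
\begin{equation}\label{small}
\pr{\mu}{\al_0^\vee}\leq3.
\end{equation}

\subsection{\bf The potential.}

\begin{theorem}\label{double}
Put $\phi(\al_0)=2$, and $\phi(\de)=\|\de\|+2c$ for $\de\neq\al_0$. Then $\phi$ is a potential.
\end{theorem}

\begin{proof}
Let $\de\in\{\al_0,\ta\}$ and $t=t_{\de^\vee}$. We first show that $f(\de,\al_0)\geq2p+2c-2-t$. Suppose $\opH^\ell(C_\de(Y\otimes S^m))\neq0$. If $m\geq p$, the bound on $2m+\ell$ is trivial for $\de=\al_0$ and is Proposition~\ref{three}(b) for $\de=\ta$. If $m<p$, take $\mu$ and $w$ from Proposition~\ref{tilt}(a). By (\ref{inv}) and Proposition~\ref{three}(a),
$$2p-\ell-t\leq\pr{p\de+w\cdot0}{\de^\vee}\leq\pr{y_\mu}{\de^\vee}\leq\pr{y_\mu}{\al_0^\vee}\leq2m-2c+2,$$
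as required. Since $f(\de,0)\geq2p-t$ by (\ref{basic}), Lemma~\ref{koszul} yields
$$e(\al_0,\al_0)\geq2p-3,\qquad e(\ta,\al_0)\geq2p-3+2c.$$
These are the instances of (\ref{pot}) for these two pairs.

The other pairs need only (\ref{basic}). For $\de'\neq\al_0$ it gives
$$e(\al_0,\de')\geq2p-2c-1-\|\de'\|,\qquad e(\ta,\de')\geq2p-1-\|\de'\|,$$
which is (\ref{pot}) again. For $\de\neq\al_0,\ta$ and any $\de'$, Proposition~\ref{three}(c) gives $e(\de,\de')\geq2p-3+\phi(\de)-\|\de'\|$, and $\|\de'\|\leq\phi(\de')$.
\end{proof}

\section{Type $B_n$, $n\geq3$}

Here $p>2n$, $c=n-1$, $\al_0^\vee=2\ep_1$, and $Y$ is the natural module. Put $\eta_j=\ep_1+\dots+\ep_j$ and $|\la|=\pr{\la}{\eta_n}$.

\subsection{\bf Proof of Proposition~\ref{three}.}\label{Best} Work over $\C$, and view dominant weights $\la\in Q$ as partitions. Let $\hat\la=\la$ if $|\la|$ is odd. Otherwise obtain $\hat\la$ by replacing the first column of $\la$, of length $j$ say, by one of length $2n+1-j$. Since $-1\in O(Y)$ acts by $-1$ on $Y\otimes S^m(\bigwedge^2Y)$, a constituent $V(\la)$ is the $O(Y)$-module labelled by $\hat\la$.

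We use two classical facts \cite{How}. The $O(Y)$-module labelled by $\hat\la$ occurs in a Schur module $S_\sigma Y$ only if $\hat\la\subseteq\sigma$. The Schur modules in $S^m(\bigwedge^2Y)$ have even columns. So those in $Y\otimes S^m$ have $|\sigma|=2m+1$ and $\sigma_2\geq\sigma_1-1$. Hence $[Y\otimes S^m:\la]\neq0$ implies
\begin{equation}\label{Bineq}
2m+1\geq|\hat\la|+\max\{0,\hat\la_1-\hat\la_2-1\}.
\end{equation}

(a) By (\ref{small}), $\mu=\eta_j$ for some $j$. Then $y_\mu=a\eta_j$ with $a=p-2n+j\geq2$, and $ja$ is even. We need $2m-2a\geq2n-4$. For $j=1$ we have $\hat y_\mu=(a,1^{2n-1})$, and this is (\ref{Bineq}). For $j\geq2$ we have $|\hat y_\mu|=ja+2n+1-2j$, so $2m-2a\geq(j-2)(a-2)+2n-4$.

(b) We may assume $\ell=\ell(w)\leq2n-6$. There are $2n-3$ disjoint pairs of positive roots with sum $\ta$. If $\ta$ were an inversion of $w$, each pair would contain one. So $\ta$ is not an inversion, and the first two coordinates of $w\rho$ are $\rho_i$ and $\pm\rho_j$ with $i<j$. Therefore $\la=p\ta+w\cdot0$ has the form
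$$\la=(p-i+1,\ \la_2,\ 2^{i-1},\ 1^{j-i-1}),\qquad\la_1+\la_2=2p-\ell.$$
For the sign $+$, we have $\la_2=p-j+2$ and $|\la|=2p$, so $|\hat\la|=|\la|+2n+1-2j$. For the sign $-$, we have $\la_2=p-2n+j+1$ and $|\la|$ is odd. In both cases
$$|\hat\la|+\la_1-\la_2=\la_1+\la_2+2n-3.$$
Now (\ref{Bineq}) gives $2m+\ell\geq2p+2n-5$.

(c) Take $\mathcal E=\{2\ep_1,\eta_1,\dots,\eta_n\}$, so that $\|\de\|=\max\{2\de_1,|\de|\}$. If $\de\neq0,\al_0,\ta$, then $\|\de\|\geq3$. If $\|\de\|=2\de_1$, take $\eta=2\ep_1$ and note that $4(p-1)-(2n-1)\geq2p+2n-5$. Otherwise take $\eta=\eta_j$, where $j\leq|\de|$ is the number of nonzero parts of $\de$. Then $t_\eta=\binom j2\leq3+(|\de|-3)(n-1)$, so
$$(p-1)|\de|-t_\eta\geq3p-6\geq2p+2n-5.\qquad\qed$$

\subsection{\bf Spin weights.} Let $d$ be as in Theorem~\ref{main}(b). We quote the calculation for $r=1$ from \cite[Lemmas 6.1.1, 6.3.1, 6.4.1, 6.5.1, 6.6.1]{BNP2}. It states that $e_0(\om_n,\om_n)\geq d$. It also states that, if $d<2p-3$, the part of $\bigoplus_\ell C^\ell_{\om_n}(M(\om_n))$ with $2m+\ell=d$ is one-dimensional and belongs to the weight $y_{\om_n}=(p-2n)\om_n$.

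\begin{lemma}\label{spin}
If all $\mu_j\notin Q$ and some $\mu_j\neq\om_n$, then $\sum_je_0(\mu_{j+1},\mu_j)>rd$.
\end{lemma}

\begin{proof}
The sum is unchanged if $e_0(\de,\de')$ is replaced by $\tilde e(\de,\de')=e_0(\de,\de')+|\de'|-|\de|$. Put $b=n(p-n)/2$. Applying (\ref{basic}) to $\eta_n$ gives $\tilde e(\om_n,\de')\geq b$, and $\tilde e(\de,\de')\geq b+p-1$ for $\de\neq\om_n$.

We have $2b+p-1>2d$. Indeed, for $n=3,4$ the left side is $4p-10$ or $5p-17$, and for $n\geq5$ it is at least $6p-26>4p-6$. In particular $b+p-1>d$.

In a cycle, the terms $(\om_n,\de')$ with $\de'\neq\om_n$ are no more numerous than the terms $(\de,\de')$ with $\de\neq\om_n$. Pair each of the former with one of the latter. Each pair contributes more than $2d$. An unpaired term contributes at least $d$, with strict inequality if $\de\neq\om_n$.
\end{proof}

\subsection{\bf Summary for type $B$.}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
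By Theorem~\ref{double}, the sequences in $Q$ contribute nothing in degrees $0<i<r(2p-3)$. By Proposition~\ref{cyclic}(a) and Lemma~\ref{spin}, the other sequences contribute nothing below degree $rd$. If $d=2p-3$, we finish with (\ref{sprehn}).

Suppose $d<2p-3$, and put $y=y_{\om_n}$. In the summand of $\cO^{\otimes r}$ with all $\mu_j\notin Q$, the only factor with cohomology in degree $rd$ is $(H^0(y)\boxtimes V(y)^*)^{\otimes r}$, and that cohomology is one-dimensional. This factor is a submodule, since $\om_n$ is the least dominant weight outside $Q$. The quotient has no cohomology in degrees at most $rd$. Hence $\opH^{rd}(G(\Fq),k)\cong k$.
\end{proof}

\section{Type $C_n$, $n\geq2$}

Here $p>2n$ and $c=1$. With $\eta_j$ and $|\la|$ as in the previous section, $\al_0^\vee=\eta_2$.

\subsection{\bf Proof of Proposition~\ref{three}.}\label{Cest}

(a) Let $y=y_\mu$. Then $|y|\leq2m+2$, and we need $y_1+y_2\leq2m$. If $\mu_3>0$, then $y_3\geq p-(2n-2)\geq3$, which suffices. Otherwise (\ref{small}) leaves $\mu=\al_0$ or $\ta$. So $y$ is $(p-2n+1)\eta_2$ or $(2p-2n)\ep_1$, and all its parts are even. If $|y|=2m+2$, then $y$ is a highest weight of the $GL_n$-module $\bigwedge^2\C^n\otimes S^m(S^2\C^n)$. This is impossible, because by Pieri's rule such weights have two odd parts. Hence $|y|\leq2m$.

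(b) This is trivial, since $2m\geq2p$.

(c) Take $\mathcal E=\{\eta_1,\dots,\eta_n\}$, so that $\|\de\|=|\de|$. If $\de\neq0,\al_0,\ta$ has $j$ nonzero parts, then $|\de|\geq4$ and $t_{\eta_j}=\binom{j+1}2\leq|\de|(n+1)/2$. Thus $(p-1)|\de|-t_{\eta_j}\geq4p-2n-6\geq2p-1$. \qed

\section{Type $E_6$}

Let $p\geq17$, and write $\om_i^\vee$ for the fundamental coweights.

\subsection{\bf Minuscule weights.}

\begin{lemma}\label{E6}
If $\de,\de'\in\{\om_1,\om_6\}$, then $e_0(\de,\de')\geq4p-36\geq2p-3$.
\end{lemma}

\begin{proof}
By symmetry take $\de=\om_1$. Put $\zeta=2\om_1^\vee-\om_6^\vee$, and grade $\g=\g_{-1}\oplus\g_0\oplus\g_1$ by the coefficient of $\al_1$. Over $\C$, the highest weights of the $\g_0$-module $S^j(\g_1)$ are $a\om_2+b(\om_1+\om_6)$ with $a+2b=j$ \cite{Sch}. Each pairs to $j$ with $\zeta$. The weights of $\g_0\oplus\g_{-1}$ pair to at most $1$ with $\zeta$. So every highest weight $\xi$ of
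$$S^m(\g)=\bigoplus_jS^j(\g_1)\otimes S^{m-j}(\g_0\oplus\g_{-1})$$
satisfies $\pr{\xi}{\zeta}\leq m$.

The vector $\zeta$ lies in the coroot lattice and has squared length $4$. The weights of $V(\de')$ have squared length $4/3$, so they pair to at most $2$ with $\zeta$. By (\ref{char}), $[M_m(\de'):p\om_1+w\cdot0]\neq0$ implies
$$2p+\pr{w\cdot0}{\zeta}\leq m+2.$$
The inversions of $w$ are among the sixteen roots of $\g_1$. Eight of these pair to $2$ with $\zeta$, and eight pair to $1$. Therefore $2m+\ell(w)\geq4p-4-8\cdot3-8=4p-36$.
\end{proof}

\subsection{\bf Summary for type $E_6$.}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
A potential exists because $\Phi$ is simply laced, so we need only consider sequences outside $Q$. The coweights $2\om_1^\vee$ and $2\om_6^\vee$ are admissible, with $t_\eta=16$. Let $\|\de\|$ be the larger of the pairings of $\de$ with them. Then $\|\om_1\|=\|\om_6\|=8/3$, and $\|\de\|\geq10/3$ for all other dominant $\de\notin Q$. By (\ref{basic}),
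$$\tilde e(\de,\de'):=e_0(\de,\de')+\|\de'\|-\|\de\|\geq(p-1)\|\de\|-16.$$
As in Lemma~\ref{spin}, pair each term of a cycle in which $\de$ is minuscule and $\de'$ is not with a term in which $\de$ is not minuscule. A pair contributes at least $6(p-1)-32\geq2(2p-3)$. An unpaired term contributes at least $2p-3$, either by Lemma~\ref{E6} or because $\frac{10}3(p-1)-16\geq2p-3$. Proposition~\ref{cyclic} and (\ref{sprehn}) complete the proof.
\end{proof}

\section{Type $G_2$}

Here $p\geq7$, $c=2$, $\al_0=\om_1$ and $\ta=\om_2$. Write $(a,b)$ for $a\om_1+b\om_2$. Put $l(\de)=\pr{\de}{\ta^\vee}$ and $\gamma=3\al_1+\al_2$. For $\de=(a,b)$ we have $l(\de)=a+2b$ and $\pr{\de}{\gamma^\vee}=a+b$.

\subsection{\bf Restrictions.} The positive values of $\gamma^\vee$ on positive roots are $1,1,1,2$. Hence $\pr{w\cdot0}{\gamma^\vee}\geq-5$ and $\ell(w)+2\pr{w\cdot0}{\gamma^\vee}\geq-6$. For $\de=(a,b)$, Lemma~\ref{long} and (\ref{basic}) give
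\begin{align}
e(\de,\de')&\geq2p(a+b)-6-2l(\de'),\label{G1}\\
e(\de,\de')&\geq p\,l(\de)-1-l(\de'),\label{G2}
\end{align}
and likewise $f(\om_1,0)\geq2p-6$ and $f(\om_2,0)\geq2p-1$.

The weights $p\om_1+w\cdot0$ with $\ell(w)=0,\dots,5$ are
\begin{equation}\label{Glist}
(p,0),\quad(p-2,1),\quad(p-5,2),\quad(p-6,2),\quad(p-6,1),\quad(p-5,0)=y_{\om_1}.
\end{equation}
Also $y_{\om_2}=(0,p-3)$ and $\ell(w_{\om_2})=5$. Any other $\mu\neq0$ has $\pr{y_\mu}{\gamma^\vee}\geq2p-5\geq p+2$. By Lemma~\ref{long}, such a $T(y_\mu)$ is not a summand of $Y\otimes S^m$ or $\g\otimes S^m$ for $m<p$.

\subsection{\bf The two remaining tilting modules.}

\begin{lemma}\label{Gtilt}\mbox{}
\begin{itemize}
\item[(a)] If $[Y\otimes S^m:a\om_2]\neq0$, then $m\geq a+1$.
\item[(b)] If $m<p$ and $T(y_{\om_1})$ is a summand of $Y\otimes S^m$, then $m\geq p-4$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{slice} with $\theta=\ta$. The number $u=2(m-a)$ is even. It cannot be $0$, since $Y_0$ is the three-dimensional simple module for $\rr=\mathfrak{sl}_2$.

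(b) Lemma~\ref{long} gives $m\geq p-6$, and $m$ is odd by (\ref{exp}). So we must exclude $m=p-6$. By (a), $T(y_{\om_2})$ is not a summand for this $m$. By Lemma~\ref{long}, only the last two weights in (\ref{Glist}) can occur. In view of Proposition~\ref{tilt}(b), it suffices to prove
\begin{equation}\label{Ggoal}
[Y\otimes S^m:(m+1,0)]\leq[Y\otimes S^m:(m,1)].
\end{equation}

Work over $\C$. Put $N(a,b)=[S^{a+b}:(a,b)]$, which we take to be zero for $a<0$. The weights of $Y$ pairing to $1$ with $\gamma^\vee$ are $(1,0)$ and $\al_1=(2,-1)$. By Lemma~\ref{long} and the usual rule for tensoring with $Y$, the two sides of (\ref{Ggoal}) are
$$N(m,0)+N(m-1,1)\qquad\text{and}\qquad N(m-1,1)+N(m-2,2).$$
Let $\pi(a)$ be the number of solutions of $2x+3z=a$ in nonnegative integers. Since $3\nmid m$, we have $\pi(m)=\pi(m-2)$. We will show $N(m,0)\leq\pi(m)$ and $N(m-2,2)\geq\pi(m-2)$.

Let $\psi\in S^m(\g)$ be a highest weight vector of weight $(m,0)$. It is fixed by the $SL_2$ of $\al_2$, and $s_{\al_2}\ta=\gamma$. So by Lemma~\ref{long} it is not divisible by $X_{\ta}$. Setting $X_{\ta}=0$ is therefore injective on such vectors. As $l(m\om_1)=m$, the result lies in $S^m(\g_1)$, where $\g_1$ is the space of binary cubics for the $SL_2$ of $\al_1$. It is a covariant of degree $m$ and order $m$. The covariants of the binary cubic have a basis of monomials in four generators of degree and order $(1,3)$, $(2,2)$, $(3,3)$, $(4,0)$, with the third used at most once \cite{GY}. If the exponents are $i,x,\varepsilon,j$, our conditions read $i=2j$ and $2x+3(2j+\varepsilon)=m$. There are $\pi(m)$ solutions.

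For the other inequality, recall that $S^2(\g)\supset V(2\om_1)$ and $S^3(\g)\supset V(3\om_1)$. Let $\psi_2,\psi_3$ be the highest weight vectors. If $\psi_2^3$ and $\psi_3^2$ were proportional, then $\psi_2$ would be the square of a highest weight vector of weight $\om_1$ in $\g$, and there is none. So the products $X_{\ta}^2\psi_2^x\psi_3^z$ with $2x+3z=m-2$ are linearly independent. They are highest weight vectors of degree $m$ and weight $(m-2,2)$.
\end{proof}

\begin{proposition}\label{Gedges}
We have $e(\om_1,\om_1)\geq2p-3$, \ $e(\om_2,\om_1)\geq2p+1$, \ and \ $e(\om_1,\om_2)\geq2p-7$.
\end{proposition}

\begin{proof}
By Lemma~\ref{koszul} and the bounds on $f(\cdot,0)$, it suffices to prove the same inequalities for $f$. Consider nonzero cohomology with indices $m,\ell$. If $m\geq p$, the only case to exclude is $m=p$, $\ell=0$ in the second inequality, and Lemma~\ref{Gtilt}(a) does so. Let $m<p$. By Proposition~\ref{tilt}(a), the cohomology comes from $T(y_{\om_1})$ or $T(y_{\om_2})$.

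The module $T(y_{\om_1})$ contributes only to $C_{\om_1}$, and only with $\ell=5$. In $Y\otimes S^m$ it requires $m\geq p-4$, so $2m+\ell\geq2p-3$. In $\g\otimes S^m$ it requires $m\geq p-7$ by Lemma~\ref{long}. There $m$ is odd, so $m\geq p-6$ and $2m+\ell\geq2p-7$.

The module $T(y_{\om_2})$ requires $m\geq p-2$ in $Y\otimes S^m$, by Lemma~\ref{Gtilt}(a). It requires $m\geq p-4$ in $\g\otimes S^m$, by pairing with $\ta^\vee$. It contributes to $C_{\om_2}$ only with $\ell=5$, which gives the second inequality. For $C_{\om_1}$ the required bounds are immediate if $\ell\geq1$. If $\ell=0$, then the weight $(p,0)$ occurs. Lemma~\ref{long} then gives $m\geq p-1$ for $Y\otimes S^m$ and $m\geq p-2$ for $\g\otimes S^m$, which is enough.
\end{proof}

\subsection{\bf Vanishing ranges.}

\begin{theorem}\label{Gpot}
Put $\phi(\om_1)=0$, $\phi(\om_2)=4$, and $\phi(\de)=2l(\de)+3$ otherwise. Then $\phi$ is a potential.
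\end{theorem}

\begin{proof}
For $\de=\om_1$, use Proposition~\ref{Gedges} if $\de'\in\{\om_1,\om_2\}$, and (\ref{G1}) otherwise. For $\de=\om_2$, use Proposition~\ref{Gedges} if $\de'=\om_1$. If $\de'\neq\om_1$, use (\ref{G2}) and $\phi(\de')\geq l(\de')+2$.

Now let $\de=(a,b)$ with $a+b\geq2$. We need $e(\de,\de')+\phi(\de')\geq2p+2l(\de)$. Note that $\phi(\de')\geq2l(\de')-2\geq l(\de')-1$. If $b\leq1$, then $l(\de)\leq a+b+1$, and by (\ref{G1}) the left side exceeds the right by at least $2(p-1)(a+b-1)-12\geq0$. If $b\geq2$, then $l(\de)\geq4$, and by (\ref{G2}) it exceeds it by at least $(p-2)l(\de)-2p-2\geq2p-10>0$.
\end{proof}

\section{Type $F_4$}

Here $p\geq13$, $c=3$, $\ta=\om_1$ and $\al_0=\om_4$. Put $\gamma=\ta-\al_1$. On $\om_1,\dots,\om_4$ the coroot $\al_0^\vee$ takes the values $2,4,3,2$, and $\gamma^\vee$ takes the values $1,3,2,1$.

\subsection{\bf Proof of Proposition~\ref{three}.}\label{Fest} We first apply Lemma~\ref{slice} with $\theta=\ta$. Then $\rr=\mathfrak{sp}_6$, whose simple modules we label by partitions. We have $Y_{\pm1}=(1)$, $Y_0=(1,1)$, $\rr=(2)$ and $\g_1=(1,1,1)$. The constituents of the modules (\ref{low}) are as follows.
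\begin{center}
\begin{tabular}{|c|l|}\hline
$u$ & constituents\\ \hline
$0$ & $(1,1)$\\
$1$ & $(1)$, $(2,1)$, $(3)$\\
$2$ & $(1,1)$, $(2)$, $(2,1,1)$, $(3,1)$\\ \hline
\end{tabular}
\end{center}
The trivial module does not appear, so
\begin{equation}\label{Flong}
[Y\otimes S^m:a\om_1]\neq0\ \Longrightarrow\ m\geq a+2.
\end{equation}

(a) By (\ref{small}), $\mu$ is $\om_1$, $\om_3$ or $\om_4$. The weights $y_\mu$ are $(p-8)\om_1$, $(p-7)\om_3$ and $(p-11)\om_4$. For $\om_1$, (\ref{Flong}) gives $m\geq p-6$, as required. For $\om_3$, Lemma~\ref{long} gives $m+1\geq2(p-7)$, so $2m\geq3(p-7)+4$.

For $\om_4$ we need $m\geq p-9$. Pairing with $\al_0^\vee$ gives $m\geq p-12$, and $m$ is even by (\ref{exp}). It remains to exclude $m=p-11$. For this $m$ the other two tilting modules do not occur, so Proposition~\ref{tilt}(b) applies.

A weight $p\om_4+w\cdot0$ of $Y\otimes S^m$ pairs to at most $2m+2$ with $\al_0^\vee=2\ep_1$. Thus $w\rho$ has first coordinate at most $-9/2$. The orbit $W\rho$ consists of the signed permutations of $\frac12(11,5,3,1)$, $\frac12(10,6,4,2)$ and $\frac12(9,7,5,1)$. This leaves three elements of $W^{\om_4}$, of lengths $15$, $14$ and $13$, with weights
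$$\la_{15}=m\om_4,\qquad\la_{14}=(m-1)\om_4+\om_3,\qquad\la_{13}=(m-1)\om_4+\om_2.$$
Put $n_i=[Y\otimes S^m:\la_i]$. The multiplicity of $T(y_{\om_4})$ is $n_{15}-n_{14}+n_{13}$. We estimate the three terms over $\C$.

First, $\pr{\la_{13}}{\gamma^\vee}=m+2$, so $n_{13}=0$ by Lemma~\ref{long}.

Second, $S^2(\g)\supset V(2\om_4)$ and $m$ is even, so $S^m(\g)\supset V(m\om_4)$. The module $Y\otimes V(m\om_4)$ contains the simple module of highest weight $(m+1)\om_4-\al_4=\la_{14}$. Hence $n_{14}\geq1$.

Third, apply Lemma~\ref{slice} to $\la_{15}$ with $\theta=\al_0$, so that $u=0$. Now $[\g_0,\g_0]=\mathfrak{so}_7$ and $\rr=\mathfrak{so}_6$. As $\mathfrak{so}_7$-modules, $\g_{-2}=\C^7$ and $Y_0=\C^7\oplus\C$, while $Y_2$ and $V_0(\la_{15})$ are trivial. The target is $(Y_0\oplus(Y_2\otimes\rr^*))^\rr=Y_0^\rr$. So the map $\psi$ in the proof of that lemma is constant on $\Sigma$, and is determined by its restriction to $\g_{-2}$. By homogeneity this restriction takes values in $Y_0$. It is an $\mathfrak{so}_7$-equivariant polynomial map $\C^7\to\C^7\oplus\C$ of even degree $m$, and hence a multiple of the $(m/2)$th power of the quadratic form. Thus $n_{15}\leq1$.

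The multiplicity is therefore zero, which proves (a).

(b) We must exclude $m\geq p$ with $2m+\ell(w)\leq2p+2$. If $\ell(w)=0$, use (\ref{Flong}). Otherwise $m=p$, and $w$ is $s_{\al_1}$ or $s_{\al_1}s_{\al_2}$. The weight $\la=p\om_1+w\cdot0$ is then $(p-2)\om_1+\om_2$ or $(p-3)\om_1+2\om_3$. In the first case $u=1$ and $V_0(\la)=(1,1,1)$. In the second case $u=2$ and $V_0(\la)=(2,2)$. Neither appears in the table.

(c) Take $\mathcal E=\{\al_0^\vee\}$. If $\de\neq0,\al_0,\ta$, then $\|\de\|\geq3$, and $3(p-1)-7\geq2p+3$. \qed

\subsection{\bf Conclusion.} A potential has now been found in every type: $\pr{\cdot}{\ta^\vee}$ in the simply laced case, the function of Theorem~\ref{double} in types $B_n$, $C_n$ and $F_4$, and that of Theorem~\ref{Gpot} in type $G_2$. Corollary~\ref{crit} gives Theorem~\ref{main}(a). \qed

\end{document}
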